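\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Radius stabilization by light bulk fermions in the Randall-Sundrum brane model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-loop vacuum energy of a fermion multiplet in the Randall-Sundrum background is computed for an arbitrary mass matrix and arbitrary flavour mixing boundary conditions. When the mass matrix does not commute with the boundary condition on the hidden brane, the twist between the branes runs with their separation. It is shown that light fermions then stabilize the radius at an exponentially large hierarchy. The brane tension may lie anywhere in an interval whose width does not decrease with the hierarchy, and exactly balanced tensions are allowed. In the commuting case, which contains the known fermionic mechanism, the interval shrinks at least as fast as the inverse logarithm of the hierarchy. It is also proved that, for any masses and mixings, the range of tensions giving an absolute minimum at large hierarchy is asymptotically at most $93\zeta(5)k^4/512\pi^2$ per Dirac fermion. Light fermions show that this constant is optimal.

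\medskip\noindent
PACS number(s): 11.10.Kk, 04.50.+h, 04.62.+v
\end{abstract}

\maketitle

\section{Introduction}

Vacuum fluctuations have long been considered as a means of fixing the size of an extra dimension. The proposal was developed for Kaluza-Klein theories by Candelas and Weinberg \cite{CW}, and it acquired a new purpose when Randall and Sundrum related the size of a warped dimension to the ratio of the electroweak and Planck scales \cite{RS}. Their spacetime has the metric
\begin{equation}
ds^2=e^{-2ky}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2~,\qquad 0\le y\le\pi r~,
\end{equation}
with a hidden brane at $y=0$ and a visible brane at $y=\pi r$. Masses on the visible brane are reduced by the factor
\begin{equation}
a=e^{-L}~,\qquad L=\pi kr~,
\end{equation}
and the observed hierarchy calls for $L\simeq37$. Classical gravity leaves $L$ undetermined. Goldberger and Wise fixed it with the classical profile of a bulk scalar field \cite{GW}.

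The first studies of the Casimir force in this model were discouraging \cite{GPT,Toms,GR,FT,FMT1}. Flachi, Moss and Toms \cite{FMT} extended them to massive fermions with twisted and untwisted boundary conditions. They concluded that a large hierarchy is incompatible with balanced brane tensions, and that otherwise it requires a severe fine tuning.

An exception was found by Garriga and Pomarol \cite{GP}. Gauge fields, and fermions of mass $k/2$, produce a term $a^4/L$ in the potential, which can stabilize the radius at large $L$. Moss \cite{Moss} studied fermion masses close to $k/2$, and Haba and Yamada \cite{HY} re-examined the gauge field. Davoudiasl and Pont\'on \cite{DP} included brane masses and kinetic terms in a supersymmetric setting, and noted that a very small mass term on the hidden brane introduces a crossover in the potential. Local densities for a massive fermion were obtained in \cite{EOS}.

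In the logarithmic mechanism the coefficient of $k^4a^4$ in the potential varies only by an amount of order $1/L$ at large separation. The visible tension has to be placed within a correspondingly narrow range, and the squared radion mass is suppressed by $1/L^2$.

In the present paper we remove this restriction. We allow the bulk mass matrix $kM$ not to commute with the boundary condition on the hidden brane, and obtain three results.
\begin{enumerate}
\item For $\|M\|=\epsilon\ll1$ the force between the branes is the massless one, evaluated at a running twist, with errors that are uniform in $L$.
\item This force stabilizes the radius at $L\sim1/\epsilon$ for an interval of tensions which is independent of $\epsilon$ and can contain the balanced value. The squared radion mass is suppressed by only one power of $L$.
\item For $N$ Dirac fermions with any masses and mixings, the tensions which give an absolute minimum at large $L$ span at most $Nk^4[w+O(1/L)]$, where $w=93\zeta(5)/512\pi^2$. The constant $w$ is optimal. In the commuting case it is replaced by zero.
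\end{enumerate}

Two ingredients come from earlier work. The running of fermion boundary conditions in anti-de Sitter space is the holographic form of a double trace flow, studied by Allais \cite{Allais} and by Laia and Tong \cite{LT}; for running on the hidden brane see also \cite{LMS}. The idea that a slowly running coefficient of $a^4$ generates a hierarchy underlies the holographic reading of the Goldberger-Wise mechanism \cite{RZ} and the light dilaton of Contino, Pomarol and Rattazzi \cite{dilaton}. To our knowledge, the stabilization by light fermions and the sharp bound have not been given before.

The next section contains the vacuum energy of the general multiplet. The running of the boundary conditions and the limit of small masses are treated in section \ref{sec:run}, and the self-consistent solutions in section \ref{sec:stab}. Section \ref{sec:bound} is devoted to the bound, and our conclusions follow. As in \cite{FMT,GP}, we work at one loop on the fixed background. The notation $A\lesssim B$ means that $A$ is at most an absolute constant times $B$.

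\section{Effective action}
\label{sec:action}

\subsection{Mode equations}

Consider $N$ four-component fermions with action
\begin{equation}
S=\int d^4x\int_0^{\pi r}dy\,|g|^{1/2}\left(i\bar\Psi\gamma^AD_A\Psi-k\bar\Psi M\Psi\right)~.
\end{equation}
The matrix $M$ is Hermitian, and we take it to be diagonal with entries $\nu_I$. On the two branes, labelled $b=h,v$, we impose
\begin{equation}
\gamma_5\Psi=\Sigma_b\Psi~,\qquad \Sigma_b^\dagger=\Sigma_b~,\qquad\Sigma_b^2=1~,
\end{equation}
and write $P_b^\pm=(1\pm\Sigma_b)/2$. No relation between $M$, $\Sigma_h$ and $\Sigma_v$ is assumed. Such conditions are familiar for fermions on an interval \cite{CGHST}.

On the orbifold the mass is continued through a fixed point by $M\to-\Sigma_bM\Sigma_b$. If $M$ commutes with $\Sigma_b$, this is the odd mass term used in \cite{FMT}. If it anticommutes, the mass term is constant.

Put $z=e^{ky}/k$ and extract a factor $e^{2ky}$ from $\Psi$. The left and right handed profiles $u_+$ and $u_-$ of a mode of mass $m$ obey \cite{GN}
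\begin{equation}
\left(\partial_z\pm M/z\right)u_\pm=\pm m\,u_\mp~,\qquad P_b^+u_+=P_b^-u_-=0\quad\mbox{on the branes}~.
\label{modes}
\end{equation}
The problem is self-adjoint because $u_+$ and $u_-$ lie in orthogonal subspaces at each end. Setting $m=ip$, $x=pz$, and absorbing a factor $i$ in $u_+$, we have
\begin{equation}
u_\pm'=u_\mp\mp\frac{M}{x}u_\pm~.
\label{eucl}
\end{equation}
The visible brane is at $x=t\equiv p/ka$ and the hidden brane at $x=x_0\equiv at$.

For an eigenvalue $\nu\ge0$, two solutions are $(f_+,f_-)$ and $(g_+,-g_-)$, where
\begin{equation}
f_\pm=\sqrt x\,I_{\nu\pm1/2}(x)~,\qquad g_\pm=\sqrt x\,K_{\nu\pm1/2}(x)~,\qquad f_+g_-+f_-g_+=1~.
\end{equation}
For $\nu<0$ we use the functions belonging to $|\nu|$ with the labels $+$ and $-$ exchanged. All of these are positive, and we regard them as diagonal matrices in flavour space. With $\alpha,\beta=\pm$, the solution of (\ref{eucl}) is
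\begin{equation}
u_\alpha(t)=\sum_\beta T_{\alpha\beta}\,u_{-\beta}(x_0)~,\qquad
T_{\alpha\beta}=f_\alpha(t)g_\beta(x_0)-\alpha\beta\,g_\alpha(t)f_\beta(x_0)~.
\label{T}
\end{equation}
The hidden boundary condition is solved by $u_{-\beta}(x_0)=P_h^\beta\xi$, with $\xi\in\mathbb C^N$. The masses are therefore given by the zeros of
\begin{equation}
D=\det\sum_{\alpha,\beta}P_v^\alpha\,T_{\alpha\beta}\,P_h^\beta~.
\label{D}
\end{equation}

\subsection{Vacuum energy}

Each non-zero mass belongs to one four dimensional Dirac field. The usual contour representation of the mode sum \cite{BEK,FMT} gives the energy density as the dimensionally regularized value of $-(4\pi^2)^{-1}\int_0^\infty dp\,p^3\ln D$.

For a pair $A=(A_+,A_-)$ of positive diagonal matrices, define
\begin{equation}
\langle A\rangle_b=\det\left(A_+P_b^++A_-P_b^-\right)=\det A_-\,\det\left(W_b^\dagger A_+A_-^{-1}W_b\right)~,
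\label{bracket}
\end{equation}
where the columns of $W_b$ are an orthonormal basis of the range of $P_b^+$. Inserting (\ref{T}) in (\ref{D}) gives
\begin{equation}
D=\langle f(t)\rangle_v\,\langle g(x_0)\rangle_h\,{\cal D}~,\qquad{\cal D}=\det\left(1-R_v(t)R_h(x_0)\right)~,
\end{equation}
with
\begin{align}
R_v&=(P_v^+f_++P_v^-f_-)^{-1}(P_v^+g_+-P_v^-g_-)~,\\
R_h&=(f_+P_h^+-f_-P_h^-)(g_+P_h^++g_-P_h^-)^{-1}~.
\end{align}
This is the scattering form of a Casimir determinant \cite{KK}.

The factor $\langle f\rangle_v$ depends only on $p/ka$, and $\langle g\rangle_h$ only on $p/k$. They contribute a multiple of $a^4$ and a constant, which are absorbed in the brane tensions. If $V_v=\lambda k^4$ and $V_h$ denote the renormalized departures of the tensions from their Randall-Sundrum values, the potential is
\begin{equation}
V=V_h+k^4a^4\left[\lambda+F(L)\right]~,\qquad
F(L)=-\frac1{4\pi^2}\int_0^\infty dt\,t^3\ln{\cal D}(at,t)~.
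\label{V}
\end{equation}
For $N=1$, $\nu\ge0$ and $\Sigma_h=\Sigma_v=1$ this reproduces the result of \cite{FMT}, multiplied by the number of spinor components. We shall see in section \ref{sec:bound} that ${\cal D}>0$ and that $F$ is bounded as $L\to\infty$. A finite renormalization of $V_v$ shifts $F$ by a constant.

\section{Running boundary conditions}
\label{sec:run}

\subsection{Force on the visible brane}

The force is governed by the combination $G=F-F'/4$, since
\begin{equation}
\frac{dV}{dL}=-4k^4a^4\left[\lambda+G(L)\right]~.
\label{dV}
\end{equation}
Differentiating (\ref{V}) at fixed $p$, we find
\begin{equation}
G=\frac1{16\pi^2}\int_0^\infty dt\,t^4\,\partial_t\ln{\cal D}(x_0,t)\Big|_{x_0=at}~.
\end{equation}

Let $\chi_\pm=u_-\pm u_+$ be the matrix solutions which satisfy the hidden boundary condition, with $\chi_+(x_0)=1$, and let $\rho=\chi_-\chi_+^{-1}$. Equation (\ref{eucl}) becomes $\chi_\pm'=\pm\chi_\pm+M\chi_\mp/x$, so that
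\begin{equation}
\rho'=-2\rho+\frac{M-\rho M\rho}{x}~,\qquad\rho(x_0)=\Sigma_h~.
\label{ric}
\end{equation}
The matrix $\rho$ is Hermitian. Write $\epsilon=\|M\|$ for the operator norm. Taking the expectation value of (\ref{ric}) in an extremal eigenvector gives
\begin{equation}
\|\rho\|'\le-2\|\rho\|+\frac\epsilon x\left|1-\|\rho\|^2\right|~.
\label{norm}
\end{equation}
Hence $\|\rho\|\le1$, and the solution exists for all $x\ge x_0$.

In these variables $D=2^{-N}\det(1-\Sigma_v\rho)\det\chi_+$ at $x=t$. Introduce
\begin{equation}
X=(\Sigma_v-\rho(t))^{-1}~,\qquad H=2\Sigma_v-\frac{M-\Sigma_vM\Sigma_v}{t}~.
\end{equation}
We have $(\ln\det\chi_+)'=N+\tr(M\rho)/x$ and $\rho X\rho=\Sigma_vX\Sigma_v-\Sigma_v-\rho$. Together with (\ref{ric}), these give
\begin{equation}
\partial_t\ln D=\tr(XH)-N-\frac{\tr(M\Sigma_v)}{t}~.
\end{equation}

Any convergent subtraction that depends on $t$ alone defines a renormalization of $V_v$, and we now choose a convenient one. Let $\rho_0$ vanish for $x\le1$ and solve (\ref{ric}) for $x\ge1$ with $\rho_0(1)=0$. By (\ref{norm}), $\|\rho_0\|\le\epsilon/2$. With $X_0=(\Sigma_v-\rho_0(t))^{-1}$ we have $X-X_0=X(\rho-\rho_0)X_0$, and so
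\begin{align}
G&=\frac1{16\pi^2}\int_0^\infty dt\,t^4\tr\left[X(\rho-\rho_0)X_0H\right]~,\label{G}\\
G'&=\frac1{16\pi^2}\int_0^\infty dt\,t^4\tr\left[X\eta XH\right]~,\qquad\eta=-x_0\frac{\partial\rho}{\partial x_0}~.\label{Gp}
\end{align}
At $M=0$ only the bulk term is subtracted, and the standard finite result is recovered. The subtraction is smooth in $M$, so it differs from minimal subtraction at the scale $k$ by a shift of order $\epsilon$ in $\lambda$. Such a shift will not affect our conclusions.

\subsection{Nearly conformal case}

At zero momentum the modes behave as $u_\pm\propto z^{\mp M}$. The hidden boundary condition is therefore carried to $\ell=ky$ as an involution $\Sigma(\ell)$, whose positive eigenspace is $e^{\ell M}$ times that of $\Sigma_h$. It obeys
\begin{equation}
\dot\Sigma\equiv\frac{d\Sigma}{d\ell}=M-\Sigma M\Sigma~,\qquad\Sigma(0)=\Sigma_h~.
\label{flow}
\end{equation}
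This is a double bracket flow \cite{Brockett}, and it is stationary precisely when $[M,\Sigma_h]=0$. In the dual theory it describes fermion bilinears of dimension $4+\nu_I-\nu_J$.

We now take $\epsilon\le1/4$ and $a\le1/2$, and compare $\rho$ and $\eta$ with
\begin{equation}
\bar\rho=e^{-2(x-x_0)}\Sigma(\ell)~,\qquad\bar\eta=e^{-2(x-x_0)}\dot\Sigma(\ell)~,\qquad\ell=\ln(x/x_0)~.
\end{equation}
An expansion in $M$ would not suffice, because $\epsilon L$ need not be small. Instead we use the following form of Gronwall's inequality. If
\begin{equation}
Y'=-2Y-\frac{YM\rho_1+\rho_2MY}{x}+J~,\qquad\|\rho_1\|,\|\rho_2\|\le1~,
\end{equation}
then
\begin{equation}
\|Y(t)\|\le\left(\frac t{x_1}\right)^{2\epsilon}e^{-2(t-x_1)}\|Y(x_1)\|+\int_{x_1}^tdx\left(\frac tx\right)^{2\epsilon}e^{-2(t-x)}\|J\|~.
\label{gron}
\end{equation}
We apply it three times.

First take $Y=\rho-\bar\rho$, which vanishes at $x_0$. The source is
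\[
J=\frac{1-e^{-2(x-x_0)}}{x}\left(M+e^{-2(x-x_0)}\Sigma M\Sigma\right)~,
\]
so $\|J\|\le4\epsilon$ and
\begin{equation}
\|\rho(x)-\bar\rho(x)\|\le\frac{4\epsilon x}{1-2\epsilon}\le8\epsilon x~.
\label{e1}
\end{equation}

Next take $Y=\rho-\rho_0-\bar\rho$, starting at $x_1=\max(1,x_0)$, where $\|Y\|\le8\epsilon$. The source is $J=-(\bar\rho M\rho+\rho_0M\bar\rho+\bar\eta)/x$, and its norm is at most $4\epsilon e^{-2(x-x_0)}$. Combining the resulting bound for $t\ge1$ with (\ref{e1}) for $t\le1$, we obtain
\begin{equation}
\|\rho-\rho_0-\bar\rho\|(t)\lesssim\epsilon\,t(1+t)\,e^{-t}~.
\label{e2}
\end{equation}

Finally, $\eta$ solves the linearization of (\ref{ric}), with $\eta(x_0)=\dot\Sigma(0)-2x_0\Sigma_h$. For $Y=\eta-\bar\eta$ we have $\|Y(x_0)\|=2x_0$ and
\[
J=-\frac{\bar\eta M(\rho-\Sigma)+(\rho-\Sigma)M\bar\eta}{x}~.
\]
By (\ref{e1}), $\|\rho-\Sigma\|\le4x$, and hence $\|J\|\le16\epsilon^2e^{-2(x-x_0)}$. It follows that
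\begin{equation}
\|\eta-\bar\eta\|(t)\le\left(2a^{1/2}+32\epsilon^2\right)t\,e^{-t}~.
\label{e3}
\end{equation}

It remains to control $X$. From (\ref{norm}),
\begin{equation}
1-\|\rho(t)\|\ge2\int_{t/2}^tdx\left(\frac xt\right)^{2\epsilon}e^{-2(t-x)}\ge2^{-2\epsilon}\left(1-e^{-t}\right)~.
\end{equation}
Thus $X$ and $\bar X=(\Sigma_v-\bar\rho)^{-1}$ have norms $\lesssim1+1/t$, and $\|X-\bar X\|\lesssim\epsilon t(1+1/t)^2$. Also $\|X_0-\Sigma_v\|\lesssim\epsilon$, $\|H-2\Sigma_v\|\le2\epsilon/t$ and $\|\bar\eta(t)\|\le2\epsilon e^{-t}$.

We can now replace $X$, $\rho-\rho_0$, $X_0$, $H$ and $\eta$ in (\ref{G}) and (\ref{Gp}) by $\bar X$, $\bar\rho$, $\Sigma_v$, $2\Sigma_v$ and $\bar\eta$. Every error term decays exponentially at large $t$, and is integrable against $t^4$ at small $t$. The leading integrand in (\ref{G}) is
\[
2\tr(\bar X\bar\rho)=2\sum_{n\ge1}e^{-2n(1-a)t}\tr\left(\Sigma_v\Sigma(L)\right)^n~,
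\]
and the one in (\ref{Gp}) is its variation along $\dot\Sigma(L)$. Performing the integrals, we arrive at
\begin{equation}
G(L)=\frac{\Phi(L)}{(1-a)^5}+O(N\epsilon)~,\qquad
G'(L)=\Phi'(L)+O\!\left(N\epsilon^2+Na^{1/2}\right)~,
\label{main}
\end{equation}
where
\begin{equation}
\Phi(L)=\frac3{32\pi^2}\sum_{n=1}^\infty\frac{\tr\left(\Sigma_v\Sigma(L)\right)^n}{n^5}~.
\label{Phi}
\end{equation}
The implied constants are absolute, so (\ref{main}) is uniform in $L\ge\ln2$ and in the boundary conditions. For $M=0$ it reduces to the massless force of \cite{FMT1,FMT}. The effect of a small mass is to replace the fixed twist by a running one.

\section{Radius stabilization and self-consistent solutions}
\label{sec:stab}

A flat solution must satisfy $V=0$ and $dV/dL=0$ \cite{FT,FMT}. By (\ref{V}) and (\ref{dV}) these conditions read
\begin{equation}
\lambda=-G(L)~,\qquad V_h=k^4a^4\left[G(L)-F(L)\right]~.
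\label{sc}
\end{equation}
The second is the usual adjustment of the cosmological constant. The first determines the radius, which is stable if $G'<0$.

\subsection{General multiplet}

Put $M=\epsilon\hat M$, and keep $\hat M$, $\Sigma_h$ and $\Sigma_v$ fixed. By (\ref{flow}), $\Phi(L)=\varphi(\epsilon L)$, where the function $\varphi$ does not depend on $\epsilon$. Suppose that, for some $\tau_*>0$,
\begin{equation}
\varphi(\tau_*)=-\lambda~,\qquad\varphi'(\tau_*)<0~.
\label{cond}
\end{equation}
On a fixed small interval $|\epsilon L-\tau_*|\le\delta$, the warp factor is exponentially small in $1/\epsilon$. Equation (\ref{main}) then gives
\[
\lambda+G=\varphi(\epsilon L)-\varphi(\tau_*)+O(\epsilon)~,\qquad G'=\epsilon\left[\varphi'(\epsilon L)+O(\epsilon)\right]<0~.
\]
For all sufficiently small $\epsilon$ there is therefore exactly one extremum in this interval. It is a minimum, located at
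\begin{equation}
L_*=\frac{\tau_*}{\epsilon}+O(1)~.
\label{Lstar}
\end{equation}
The existence of a $\tau_*$ satisfying (\ref{cond}) is an open condition on $\lambda$, $\hat M$, $\Sigma_h$ and $\Sigma_v$, and it does not involve $\epsilon$.

The canonically normalized radion is $\sqrt6M_Pa$ \cite{GP}, so its mass is
\begin{equation}
m_r^2=-\frac{2k^4a^2}{3M_P^2}G'(L_*)=\frac{2k^4a^2}{3M_P^2}\,\frac{\tau_*|\varphi'(\tau_*)|}{L_*}\left[1+O(\epsilon)\right]~.
\label{mass}
\end{equation}
This is larger by one power of $L_*$ than the result of the logarithmic mechanism.

More can be said if $\varphi(0)>0$ and $\varphi'<0$ for all $\tau>0$. Let $-\lambda$ lie in any closed subinterval of $(\varphi(\infty),\varphi(0))$. The factor $(1-a)^{-5}$ in (\ref{main}) differs appreciably from one only where $\varphi>0$, and there it increases $G$. For small $\epsilon$ we thus have $\lambda+G>0$ when $\epsilon L\le\tau_*-\delta$, and $\lambda+G<0$ when $\epsilon L\ge\tau_*+\delta$. Hence (\ref{Lstar}) is the only extremum with $a\le1/2$, and it is the absolute minimum in that region.

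If in addition $\varphi(\infty)<0$, the tensions can be exactly balanced. By (\ref{sc}), the condition $V_v+V_h=0$ is equivalent to
\begin{equation}
G-a^4(G-F)=0~.
\end{equation}
The function $F(L)=4\int_0^\infty d\ell\,e^{-4\ell}G(L+\ell)$ is bounded uniformly in $\epsilon$. The left hand side therefore changes sign within a distance $O(1)$ of $\tau_0/\epsilon$, where $\varphi(\tau_0)=0$. At the root $G'<0$. This is a stable self-consistent solution with balanced tensions and an exponentially large hierarchy.

\subsection{Fermion doublet}

As an example, take
\begin{equation}
M=\epsilon\sigma_3~,\qquad\Sigma_b=\sigma_3\cos2\theta_b+\sigma_1\sin2\theta_b~.
\end{equation}
The running boundary condition has the same form, with angle $\theta(L)$ given by
\begin{equation}
\tan\theta(L)=e^{-2\epsilon L}\tan\theta_h~.
\end{equation}
Then $\Phi=(3/16\pi^2)\,\Xi(\theta_v-\theta(L))$, where
\begin{equation}
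\Xi(\vartheta)=\sum_{n=1}^\infty\frac{\cos2n\vartheta}{n^5}=-\frac43\int_0^\infty dt\,t^3\ln\left(1-2e^{-2t}\cos2\vartheta+e^{-4t}\right)~.
\end{equation}
The integral shows that $\Xi'<0$ on $(0,\pi/2)$. We have
\[
\Xi(0)=\zeta(5)~,\qquad\Xi(\pi/4)=-\tfrac{15}{512}\zeta(5)~,\qquad\Xi(\pi/2)=-\tfrac{15}{16}\zeta(5)~,
\]
so there is a single zero $\vartheta_0<\pi/4$. The series gives $\vartheta_0\simeq0.770$.

Choose $0<\theta_h\le\theta_v\le\pi/2$, with $\theta_h<\pi/2$ and $\theta_v-\theta_h<\vartheta_0$. The twist increases monotonically from $\theta_v-\theta_h$ to $\theta_v$, so that $\varphi(0)>0$ and $\varphi'<0$. For small $\epsilon$ the potential has an absolute minimum whenever
\begin{equation}
\frac{3}{16\pi^2}\,\Xi(\theta_v)<-\lambda<\frac3{16\pi^2}\,\Xi(\theta_v-\theta_h)~.
\label{window}
\end{equation}
Its position is
\begin{equation}
L_*=\frac1{2\epsilon}\ln\frac{\tan\theta_h}{\tan(\theta_v-\vartheta_\lambda)}+O(1)~,\qquad\Xi(\vartheta_\lambda)=-\frac{16\pi^2}3\lambda~.
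\end{equation}

Balanced tensions are allowed if $\theta_v>\vartheta_0$. For $\theta_h=\theta_v=\pi/3$ they give $L_*\simeq0.90/\epsilon$ at leading order, so that $L_*\simeq37$ corresponds to a bulk mass of about $k/40$. The case $\theta_h=\theta_v=\pi/4$ is also covered for small enough $\epsilon$. There $M$ anticommutes with the boundary matrices, and the doublet is an eight-component spinor with a constant mass on the untwisted orbifold, a possibility mentioned in \cite{FMT}. A small bulk mass is technically natural, since the bulk theory gains a reflection symmetry at $M=0$.

\subsection{Majorana boundary conditions}

A single four-component fermion is enough if the branes violate fermion number. Collect its two left handed Weyl spinors in a doublet $\psi$. After the rescaling used in (\ref{modes}), the terms in the Lagrangian without four dimensional derivatives are
\begin{equation}
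\tfrac12\psi^T(-i\sigma_2)\left(\partial_z+\nu\sigma_3/z\right)\psi+{\rm h.c.}
\end{equation}
A Majorana boundary condition restricts $\psi$ to a line in $\mathbb C^2$, which makes this form symmetric. The four dimensional masses are the singular values of $\partial_z+\nu\sigma_3/z$ with these boundary conditions.

By (\ref{modes}), these are also the masses of the Dirac doublet considered above. Each now belongs to a Majorana field, so the vacuum energy is exactly one half of the doublet result. In the same way, $N$ fermions with Majorana boundary conditions give one half of (\ref{V}) for $2N$ fermions with mass matrix ${\rm diag}(M,-M)$.

\section{Bound on the range of tensions}
\label{sec:bound}

We now drop the assumption that the masses are small, and ask how wide an interval such as (\ref{window}) can be. The essential step is to show that, for all $M$, $\Sigma_h$, $\Sigma_v$ and all $L_2\ge L_1\ge1$,
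\begin{equation}
F(L_1)-F(L_2)\le N\left[w+O(1/L_1)\right]~,\qquad
w=\frac1{4\pi^2}\int_0^\infty dt\,t^3\ln\coth t=\frac{93\,\zeta(5)}{512\pi^2}~,
\label{drop}
\end{equation}
with an absolute implied constant.

\subsection{Factorization of the determinant}

By the Cauchy-Binet formula, (\ref{bracket}) is a polynomial with non-negative coefficients, homogeneous of degree one in the pair $(A_{+I},A_{-I})$ of each flavour. Consequently
\begin{equation}
A_{\alpha I}\le e^{\delta_I}A'_{\alpha I}\quad\mbox{for all $\alpha$, $I$}\qquad\Longrightarrow\qquad\langle A\rangle_b\le e^{\sum_I\delta_I}\langle A'\rangle_b~.
\label{mono}
\end{equation}

For each flavour the four numbers $T_{\alpha\beta}$ are positive, and $T_{+-}T_{-+}-T_{++}T_{--}=1$. They can therefore be written as
\begin{equation}
T_{\alpha\beta}=\tfrac12b_\alpha c_\beta\left(e^s-\alpha\beta e^{-s}\right)~,\qquad b_+b_-=c_+c_-=1~,
\end{equation}
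with positive $b_\alpha$, $c_\beta$ and with $\sinh^2s=T_{++}T_{--}$. From (\ref{eucl}),
\[
\partial_t\sinh^2s=T_{-+}T_{--}+T_{++}T_{+-}\ge2\sinh s\cosh s~,
\]
so that
\begin{equation}
s\ge t-x_0~.
\label{s}
\end{equation}

Substitution in (\ref{D}) gives
\begin{equation}
D=\langle b\rangle_v\langle c\rangle_h\det(e^s/2)\,\det\left(1-e^{-s}S_ve^{-s}S_h\right)~.
\end{equation}
Here $S_h=(c_+P_h^+-c_-P_h^-)(c_+P_h^++c_-P_h^-)^{-1}$, and $S_v$ is the adjoint of the corresponding expression built from $b_\alpha$ and $P_v^\alpha$. Both are involutions. Their eigenspaces are orthogonal, because $c_+c_-=b_+b_-=1$, so they are Hermitian and unitary.

The last determinant is real, since it involves a product of two Hermitian matrices. It is positive, since this product has norm less than one. By the inequalities of Weyl and Horn \cite{WH}, the eigenvalues $\omega_I$ of the product satisfy $\sum_I\phi(|\omega_I|)\le\sum_I\phi(e^{-2s_I})$ whenever $\phi(e^u)$ is increasing and convex in $u$. Taking $\phi(\omega)=\ln(1+\omega)$ and $\phi(\omega)=-\ln(1-\omega)$, we find
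\begin{equation}
\prod_I\sinh s_I\le\frac D{\langle b\rangle_v\langle c\rangle_h}\le\prod_I\cosh s_I~.
\label{sand}
\end{equation}

To express this in terms of ${\cal D}$, let
\begin{equation}
d_{\alpha\beta}=\frac{T_{\alpha\beta}}{f_\alpha(t)g_\beta(x_0)}~,\qquad\tanh^2s=\frac{d_{++}d_{--}}{d_{+-}d_{-+}}~.
\label{d}
\end{equation}
For $\nu\ge0$ define
\begin{equation}
B_+=d_{++}\coth s~,\quad B_-=d_{-+}~,\quad C_+=1~,\quad C_-=\frac{d_{--}}{d_{-+}}\coth s~,
\label{BC}
\end{equation}
and for $\nu<0$ exchange the labels. Then $d_{\alpha\beta}$ equals $B_\alpha C_\beta\tanh s$ for $\alpha=\beta$, and $B_\alpha C_\beta$ otherwise. Since $f_\alpha B_\alpha\,g_\beta C_\beta=b_\alpha c_\beta\cosh s$, the inequality (\ref{sand}) becomes
\begin{equation}
\prod_I\tanh s_I\le\frac{{\cal D}}{E_v[B]\,E_h[C;x_0]}\le1~,
\label{sand2}
\end{equation}
where
\begin{equation}
E_v[B]=\frac{\langle f(t)B\rangle_v}{\langle f(t)\rangle_v}~,\qquad E_h[C;x]=\frac{\langle g(x)C\rangle_h}{\langle g(x)\rangle_h}~.
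\end{equation}

\subsection{Limit of large separation}

The flavour diagonal quantities (\ref{d}) have limits as $x_0\to0$, which we mark with a superscript $0$. It is enough to consider $\nu\ge0$. Put $h_\mu=I_\mu/K_\mu$ and $\mu_\pm=|\nu\pm1/2|$. The function $h_\mu(x)$ increases with $x$, vanishes at $x=0$, and decreases with $\mu\ge0$. The connection formula for Bessel functions gives
\begin{equation}
\frac{f_+}{g_+}=h_{\mu_+}~,\qquad\frac{f_-}{g_-}=h_{\mu_-}+\gamma_\nu~,\qquad
\gamma_\nu=\begin{cases}(2/\pi)\cos\pi\nu~,&\nu<1/2~,\\0~,&\nu\ge1/2~.\end{cases}
\end{equation}
Hence
\begin{equation}
d^0_{++}=d^0_{-+}=1~,\qquad d^0_{+-}=1+\frac{\gamma_\nu}{h_{\mu_+}(t)}~,\qquad d^0_{--}=\left(1+\frac{\gamma_\nu}{h_{\mu_-}(t)}\right)^{-1}~.
\label{d0}
\end{equation}
We note that $d^0_{--}$ is a non-decreasing function of $\nu$, equal to $\tanh t$ at $\nu=0$.

We need the rate of convergence, uniformly in the mass. With $q_\mu=h_\mu(x_0)/h_\mu(t)$,
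\begin{equation}
\frac{d_{\pm\pm}}{d^0_{\pm\pm}}=1-q_{\mu_\pm}~,\qquad
1\le\frac{d_{-+}}{d^0_{-+}}\le1+q_{\mu_+}~,\qquad
1\le\frac{d_{+-}}{d^0_{+-}}\le1+q_{\mu_-}\frac{h_{\mu_-}(t)}{h_{\mu_+}(t)}~.
\end{equation}
The recurrence relations, together with the log-convexity of $K_\mu$ in $\mu$, bound both $f_-/f_+$ and $g_+/g_-$ by $1+(2\nu+1)/t$. The last ratio of $h$ functions is therefore at most $[1+(2\nu+1)/t]^2$.

The Wronskian gives
\[
q_\mu=\exp\left(-\int_{x_0}^t\frac{dx}{xI_\mu(x)K_\mu(x)}\right)~.
\]
The product $I_\mu K_\mu$ is the Green function of $-\partial_u^2+\mu^2+e^{2u}$ at coincident points, with $x=e^u$. By the maximum principle it decreases with $\mu$ and is at most $1/2\mu$. Thus $q_\mu\le\min(q_0,a^{2\mu})$. For $\nu\ge3/2$ and $L\ge1$ this implies $(2\nu+1)^2q_{\mu_-}\lesssim a\,q_0^{1/2}$.

Let $\Delta(t)$ be the supremum of $|\ln(d_{\alpha\beta}/d^0_{\alpha\beta})|$ over all masses, all labels and all $L\ge L_1$. We have shown that
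\begin{equation}
\Delta(t)\lesssim\left(1+\frac1t\right)^2\left(\frac{q_0}{1-q_0}+a\,q_0^{1/2}\right)\bigg|_{L=L_1}~.
\end{equation}
Since $xI_0K_0$ is bounded, $q_0\le e^{-c_0t}$ for an absolute constant $c_0>0$. For $t\le a^{-1/2}$ we also have $h_0(at)\lesssim1/L_1$, and hence $q_0\lesssim K_0(t)/L_1$. Splitting the integral at $t=a^{-1/2}$ gives
\begin{equation}
\int_0^\infty dt\,t^3\Delta(t)\lesssim\frac1{L_1}~.
\label{Delta}
\end{equation}

The quantities $B$, $C$ and $\tanh s$ are products of powers of the $d_{\alpha\beta}$. By (\ref{mono}), replacing them by their limits in (\ref{sand2}) changes the bounds by a factor $e^{O(N\Delta)}$. The logarithms of (\ref{d0}) are integrable against $t^3$, so this also proves that $F$ is bounded for $L\ge1$.

If $[M,\Sigma_h]=0$, the two matrices can be diagonalized together. Let $\beta_I$ be the entries of $\Sigma_h$. Equation (\ref{D}) then gives exactly ${\cal D}=E_v[A]$, with $A_{\alpha I}=d_{\alpha\beta_I}(\nu_I)$. From (\ref{mono}) and (\ref{Delta}) we conclude that, for any $\Sigma_v$,
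\begin{equation}
|F(L)-F(\infty)|\lesssim\frac NL\qquad\mbox{if }[M,\Sigma_h]=0~.
\label{comm}
\end{equation}

\subsection{Monotonicity of the flow}

In the general case $E_h[C^0;x]$ keeps a dependence on $x$, which represents the running. It need not be monotonic, but a modification of it is. For $\nu\ge0$ put
\begin{equation}
\tilde C_+=1~,\qquad\tilde C_-=d^0_{--}\coth t~,
\end{equation}
with the labels exchanged for $\nu<0$. We have $C^0_-=d^0_{--}\coth s^0$, and $s^0\ge t$ by (\ref{s}). Therefore
\begin{equation}
C^0_\beta\le\tilde C_\beta\le C^0_\beta\,\coth t\,\tanh s^0~.
\label{tilde}
\end{equation}
By the remark following (\ref{d0}), $\sigma=\ln(\tilde C_+/\tilde C_-)$ vanishes at $\nu=0$ and is a non-increasing function of $\nu$ on the whole real line.

Next let $e^{2\kappa}=g_+/g_-=K_{\nu+1/2}/K_{\nu-1/2}$. We claim that, for $x_2\le x_1$, the difference $\kappa(x_2)-\kappa(x_1)$ is a non-decreasing function of $\nu$. Equation (\ref{eucl}) gives $\kappa'=\sinh2\kappa-\nu/x$. Differentiate with respect to $\nu$ and integrate from infinity, where $\partial_\nu\kappa$ vanishes. This gives
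\begin{equation}
\partial_\nu\kappa(x)=\int_1^\infty\frac{du}u\exp\left(-2\int_1^u\frac{du'}{u'}\,j(xu')\right)~,\qquad
j(x)=x\cosh2\kappa=-\frac x2\left(\ln g_+g_-\right)'~.
\end{equation}
In the representation
\[
K_\mu(e^u)=\frac12\int_{-\infty}^\infty d\theta\,\exp\left(\mu\theta-e^u\cosh\theta\right)
\]
the integrand is jointly log-concave in $(u,\theta)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\ln K_\mu$ is concave in $\ln x$. Hence $j$ is non-decreasing and $\partial_\nu\kappa$ is non-increasing in $x$, which proves the claim.

For a real diagonal matrix $Z$ let $\Omega(Z)=\ln\det(W_h^\dagger e^ZW_h)$. Its first derivative in a diagonal direction $Y$ is $\tr(\Pi Y)$, where $\Pi$ is the orthogonal projector on the range of $e^{Z/2}W_h$. Its second derivative in the directions $Y$ and $Y'$ is
\begin{equation}
\tr(\Pi YY')-\tr(\Pi Y\Pi Y')=\frac12\sum_{I,J}|\Pi_{IJ}|^2(Y_I-Y_J)(Y'_I-Y'_J)~.
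\label{hess}
\end{equation}
By (\ref{bracket}),
\[
\ln E_h[\tilde C;x]=\ln\det\tilde C_-+\Omega(2\kappa(x)+\sigma)-\Omega(2\kappa(x))~.
\]
The change in this quantity from $x_1$ to $x_2$ is a double integral of (\ref{hess}), with $Y=\sigma$ and $Y'=2\kappa(x_2)-2\kappa(x_1)$. These are oppositely ordered, so every term is non-positive and
\begin{equation}
E_h[\tilde C;x_2]\le E_h[\tilde C;x_1]~.
\label{flowmono}
\end{equation}

We can now collect the estimates. Put $x_i=te^{-L_i}$. Using in turn (\ref{sand2}), (\ref{tilde}), (\ref{flowmono}), (\ref{tilde}) and (\ref{sand2}), we find
\begin{align}
{\cal D}(x_2,t)&\le e^{O(N\Delta)}E_v[B^0]\,E_h[\tilde C;x_2]\nonumber\\
&\le e^{O(N\Delta)}E_v[B^0]\,E_h[\tilde C;x_1]\nonumber\\
&\le e^{O(N\Delta)}(\coth t)^N\,E_v[B^0]\,E_h[C^0;x_1]\prod_I\tanh s_I^0\nonumber\\
&\le e^{O(N\Delta)}(\coth t)^N\,{\cal D}(x_1,t)~.
\end{align}
Taking the logarithm and integrating, with (\ref{V}) and (\ref{Delta}), proves (\ref{drop}).

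\subsection{Admissible tensions}

Fix the fermion content and a number $L_0\ge1$. We call $\lambda$ admissible if $V$, restricted to $L\ge L_0$, takes its least value at some $L_*\ge2L_0$. In particular, any tension giving an absolute minimum beyond $2L_0$ is admissible. The diameter of the admissible set does not depend on the renormalization scheme.

Let $\delta F=\sup_{L\ge L_0}[F(L_0)-F(L)]$. Comparison of $V(L_*)$ with the limit $L\to\infty$ gives $\lambda+F(L_*)\le0$. Comparison with $V(L_0)$ gives
\[
\lambda+F(L_0)\ge e^{-4(L_*-L_0)}\left[\lambda+F(L_*)\right]~.
\]
Together these imply
\begin{equation}
-\frac{\delta F}{e^{4L_0}-1}\le\lambda+F(L_0)\le\delta F~.
\end{equation}
By (\ref{drop}) and (\ref{comm}), the admissible values of $V_v$ therefore lie in an interval of width
\begin{equation}
\delta V_v\le
\begin{cases}
Nk^4\left[\dfrac{93\,\zeta(5)}{512\pi^2}+O(1/L_0)\right]&\mbox{in general}~,\\[3mm]
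Nk^4\,O(1/L_0)&\mbox{if }[M,\Sigma_h]=0~.
\end{cases}
\label{final}
\end{equation}
The first line also holds for Majorana boundary conditions, by the doubling described in section \ref{sec:stab}.

The constant cannot be lowered. Take $\theta_v=\pi/2$ in (\ref{window}), and let $\theta_h$ approach $\pi/2$. The width tends to $(3/16\pi^2)(31/16)\zeta(5)=2w$. For any $L_0$, every closed subinterval of (\ref{window}) is admissible once $\epsilon$ is small enough. Thus $N/2$ doublets, or $N$ fermions with Majorana boundary conditions, come arbitrarily close to $Nw$.

For comparison, the stabilizing fermion of mass $k/2$ has, at leading order in $1/L$,
\[
F\simeq\frac1{4\pi^2L}\int_0^\infty dt\,t^3\frac{K_0(t)}{I_0(t)}\simeq\frac{1.005}{4\pi^2L}~,
\]
where the value of the integral is taken from \cite{GP}. Since $w\simeq0.753/4\pi^2$, the optimal range is wider by a factor of about $0.75L$, which is close to $30$ for the observed hierarchy.

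\section{Conclusions}

We have computed the vacuum energy of bulk fermions with general masses and flavour mixing boundary conditions. If the mass matrix commutes with the boundary condition on the hidden brane, the range of tensions giving an absolute minimum at large separation shrinks at least as $1/L$. This covers the fermion models of \cite{FMT,GP,Moss}.

Without this restriction the twist between the branes runs. Light fermions can pass slowly from the repulsive untwisted configuration to the attractive twisted one, and the radius settles at $\ln(1/a)\sim k/m$, where $m$ is the bulk mass. This happens for an open set of boundary conditions and for a range of tensions independent of the hierarchy. It includes the balanced tensions for which no solution was found in \cite{FMT}. By (\ref{final}), no choice of fermion masses and mixings gives an asymptotically wider range.

The limits of these results should be stated. The cosmological constant is still tuned. The allowed range of tensions is of one-loop size, whereas the classical tension is of order $M_5^3k$, with $M_5$ the five dimensional Planck mass. An adjustment of relative size $Nwk^3/M_5^3$ therefore remains, of the kind pointed out in \cite{GR}. It does not grow with the hierarchy, and (\ref{final}) shows that it is unavoidable for absolute minima in this class of models. The bound does not address metastable minima or brane kinetic terms, and back reaction beyond one loop has not been included.

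\end{document}
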